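\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\title[Motion planning in real flag manifolds with few stops]{Motion planning in real flag manifolds\\ with few stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the topological complexities $\TC_s$ of the real flag manifolds $F(1^k,m)$ when $s$ is small compared with $k$ and $m$. For $s=2$ we determine the mod 2 zero-divisor cup-length up to an error which is uniformly negligible with respect to the dimension. In particular, the topological complexity of the manifold $F_n$ of complete flags in $\mathbb{R}^n$ is asymptotic to twice its dimension. We compute the $s$-th zero-divisor cup-length of $F_n$ for all $n$ and all $s\geq7$, and $\TC_s(F_n)$ in the same range if $8\nmid n$. For $m\geq2$ and $k+m$ odd we find, up to an absolute factor, the least $s$ for which $\TC_s(F(1^k,m))$ is maximal. When $k+m=2^e+1$ we find it asymptotically: its largest value is about $2^{e/2}$, whereas the known sufficient condition was $s\geq k$.
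\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The $s$-th topological complexity $\TC_s(X)$ of a path-connected space is the reduced sectional category of the fibration which evaluates a path in $X$ at $s$ equally spaced times. It measures how hard it is to plan a motion through $s$ prescribed stops. The case $\TC=\TC_2$ is due to Farber~\cite{Fa}, and the general one to Rudyak~\cite{Ru}. For a closed manifold one has
\[
\zcl_s(X)\leq\TC_s(X)\leq s\dim X,
\]
where $\zcl_s(X)$ is the largest length of a non-zero product of classes in $H^*(X^s;\F)$ that vanish on the diagonal; see~\cite{BGRT}.

Let $F(1^k,m)$ be the manifold of $k$-tuples of mutually orthogonal lines in $\mathbb{R}^n$, where $n=k+m$. Its dimension is $d=km+\binom k2$. We allow $m=0$, so that the complete flag manifold is $F_n=F(1^n,0)=F(1^{n-1},1)$. Following Gonz\'alez, Guti\'errez, Guti\'errez and Lara~\cite{GGGL}, put
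\[
G(k,m,s)=sd-\zcl_s(F(1^k,m)).
\]
Theorem~1.1 of~\cite{GGGL} is a lower bound for $\TC(F(1^k,m))$. Their Theorem~1.2 states that $G(k,2^e+1-k,s)=0$ for $k\leq3\leq s$ and $e\geq1+\lfloor\frac{k-1}2\rfloor$. Radovanovi\'c~\cite{Ra} gave further general bounds and extended the equality $\TC_s(F(1^k,2^e+1-k))=sd$ to $s\geq k\geq3$. For $k=1$, the function $G$ was computed by Davis~\cite{Da}, following~\cite{CGGGL}. Bakshi, Mandal and Sau~\cite{BMS} treat related towers of projective bundles by the fibration method of~\cite{GGGL}.

Our aim is to find out how small $s$ can be. Write $[b]_M$ for the least non-negative residue of $b$ modulo $M$. With $M$ running over the powers of 2, set
\[
Z_M=\sum_{i=m+1}^{n}[-i]_M,\qquad
\gamma=\max_{M\geq1}\bigl(k(M-1)-2Z_M\bigr),\qquad
\rho=\max_{M\geq2}\frac{k(M-1)}{Z_M},
\]
the last number being defined for odd $n$. For $k=1$ these are the quantities that appear in Davis's formula. We start with $s=2$.

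\begin{theorem}[Section~\ref{sec:two}]\label{thm:two}
For all $k\geq1$ and $m\geq0$,
\[
\gamma\leq G(k,m,2)\leq\gamma+\min\{4k^2,\,22\,nk^{2/3}\}.
\]
In particular $\TC(F(1^k,m))\geq2d-\gamma-\min\{4k^2,22\,nk^{2/3}\}$, and $\TC(F_n)=n^2-O(n^{5/3})$.
\end{theorem}

The error term is $O(dn^{-1/4})$ uniformly in $k$. For comparison, \cite[Theorem~1.1]{GGGL} gives a lower bound for $\TC(F_n)$ which is linear in $n$. For $F(1^4,2^e-2)$ it gives $7\cdot2^e-5$, while Theorem~\ref{thm:two} gives $\TC=8\cdot2^e-O(1)$.

For complete flags, a bounded number of stops already leads to exact values. Let $\nu(n)$ be the exponent of 2 in $n$.

\begin{theorem}[Section~\ref{sec:complete}]\label{thm:complete}
For all $n\geq2$ and $s\geq7$,
\[
\zcl_s(F_n)=s\binom n2-2^{\nu(n)}+1 .
\]
If $8\nmid n$, this is also the value of $\TC_s(F_n)$. Both assertions hold for $s\geq5$ when $n$ is $2^e-1$, $2^e$ or $2^e+1$.
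\end{theorem}

The result of~\cite{Ra} reaches $F_n$ for $n=2^e+1$ and $s\geq n-1$.

If $n$ is even, then $\TC_s(F(1^k,m))<sd$ for every $s$. If $n$ is odd, let $\sigma=\sigma(k,m)$ be the least $s\geq2$ with $G(k,m,s)=0$. Then $\TC_s(F(1^k,m))=sd$ for $s\geq\sigma$, and for $m\geq2$ this equality holds \emph{only} for $s\geq\sigma$. These facts are proved in Section~\ref{sec:coh}.

\begin{theorem}[Section~\ref{sec:higher}]\label{thm:general}
If $n$ is odd, then $\rho\leq\sigma\leq26\lceil\rho\rceil+8$.
\end{theorem}

For instance, $\sigma=O(n/k)$ when $k\geq2$ (Remark~\ref{rem:rho}). For the family considered in~\cite{GGGL,Ra} we can remove the constant factor.

\begin{theorem}[Section~\ref{sec:higher}]\label{thm:family}
Let $n=2^e+1$ and $2\leq k\leq2^e$. Let $\tau$ be the least $s\geq2$ such that
\[
s\geq k\qquad\text{or}\qquad s(k+s-3)\geq2^{e+1}-2 .
\]
Then $\tau\leq\sigma\leq\tau+C(1+\tau/\sqrt k\,)$, where $C$ is an absolute constant.
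\end{theorem}

Since $\tau\leq k$, the error is always $O(\sqrt\tau)$. It is bounded for $k\geq2^{2e/3}$. If $k\geq3$ and $(k-1)(k-2)<2^e-1$, then $\tau=k$, so Radovanovi\'c's condition $s\geq k$ is necessary as well as sufficient. In particular $\TC_3(F(1^4,5))<3d$, which explains an unsuccessful computer search reported in~\cite[Section~5]{GGGL}. Past that range the threshold essentially decreases with $k$. Indeed $\tau\leq\lceil2^{e/2}\rceil+1$ for all $k$, and the maximum of $\sigma$ over $k$ is $(1+o(1))2^{e/2}$.

We do not obtain $\sigma$ exactly in general, and the natural guess $\sigma=\tau$ is false (Remark~\ref{rem:notau}). We also do not know whether Theorem~\ref{thm:complete} holds for all $s\geq3$.

The proofs translate products of zero-divisors into products of derivatives of a Vandermonde determinant. The key step is Proposition~\ref{prop:cube}, where five such derivatives give a non-zero product of the largest possible degree, however many variables there are. It uses the one-third trick for shifted dyadic intervals, borrowed from harmonic analysis (see~\cite{GJ}).

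\section{Cohomology and zero-divisors of $F(1^k,m)$}\label{sec:coh}

Cohomology and polynomials have coefficients in $\F$ unless stated otherwise. Digit $a$ of an integer is the coefficient of $2^a$ in its binary expansion. We write $\delta\subset b$ if every non-zero digit of $\delta$ is a non-zero digit of $b$; by Lucas's theorem, this means that $\binom b\delta$ is odd. Intervals consist of integers, and $I_M$ is the ideal generated by the $M$-th powers of the variables. Leading monomials refer to the lexicographic order with $x_k>\dots>x_1$.

Let $B$ be a finite set of non-negative integers, whose elements we call \emph{entries}. Let $J$ be a set of $|B|$ indices, which we call \emph{columns}. Put $\omega_B(J)=\det(x_j^b)_{j\in J,\,b\in B}$. The Hasse derivatives $D^\delta$ are defined by $f(x+u)=\sum_\delta D^\delta f(x)\,u^\delta$, so that
\begin{equation}\label{eq:der}
D^\delta\omega_B(J)=\sum_b\ \prod_{j\in J}x_j^{b_j-\delta_j},
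\end{equation}
summed over the bijections $b\colon J\to B$ with $\delta_j\subset b_j$ for all $j$. Let $W_B(J)$ be the span of these derivatives. It is closed under all $D^\delta$.

Now let $X=F(1^k,m)$, choose any power of two $P\geq n$, and set
\[
\beta=P-n,\qquad B=[\beta,\beta+k-1],\qquad W=W_B(\{1,\dots,k\}).
\]
Thus $\omega=\omega_B=(x_1\cdots x_k)^\beta\prod_{i<j}(x_i+x_j)$, and $Z_M=\sum_{b\in B}[b]_M$ for $M\mid P$. Let $W^s$ be the span of the products of $s$ elements of $W$.

\begin{proposition}\label{prop:red}
$G(k,m,s)=k(P-1)-\mu$, where $\mu$ is the largest degree of a homogeneous element of $W^s$ not lying in $I_P$.
\end{proposition}

\begin{proof}
The ring $H^*(X)$ is generated by the classes $x_j=w_1(L_j)$ of the tautological line bundles. Inside $(\RP^{n-1})^k$, the manifold $X$ is the transverse zero set of the section of $\bigoplus_{i<j}L_i\otimes L_j$ given by the inner products. Hence $\langle f,[X]\rangle=\operatorname{top}(f\omega)$, where $\operatorname{top}$ denotes the coefficient of $(x_1\cdots x_k)^{P-1}$. For $0\leq b,\delta<P$, the coefficient of $y^{P-1}$ in $(x+y)^{P-1-\delta}y^b$ is $\binom b\delta x^{b-\delta}$. Therefore, if $y_j$ denote the generators of $H^*(X)$,
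\begin{equation}\label{eq:int}
\Bigl\langle\prod_j(x_j+y_j)^{P-1-\delta_j},[X]\Bigr\rangle=D^\delta\omega(x).
\end{equation}

Let $x_{i,j}$ be the generators of the $i$-th factor of $X^s$. The classes $z_{i,j}=x_{1,j}+x_{i,j}$ generate the ideal of zero-divisors, and $z_{i,j}^P=0$. Take a non-zero monomial $Z$ in the $z_{i,j}$ of maximal degree. By Poincar\'e duality and maximality, $gZ$ is the top class for some monomial $g$ in the $x_{1,j}$, of degree $G(k,m,s)$. Applying~\eqref{eq:int} to the last $s-1$ factors gives $\operatorname{top}(g\,\omega\prod_{i\geq2}D^{\delta_i}\omega)\neq0$ for suitable $\delta_i$. So $\mu\geq k(P-1)-G(k,m,s)$.

Conversely, choose derivatives and a monomial $g$ of degree $k(P-1)-\mu$ with $\operatorname{top}(g\prod_{i=1}^sD^{\delta_i}\omega)\neq0$. Let $x_j$ now denote the generators of $H^*((\RP^{P-1})^k)$. By~\eqref{eq:int}, $g(x)\prod_{i,j}(x_j+x_{i,j})^{P-1-\delta_{i,j}}$ is the top class of $(\RP^{P-1})^k\times X^s$. Substitute $x_j+x_{i,j}=(x_j+x_{1,j})+z_{i,j}$ and expand. As $(x_j+x_{1,j})^P=0$, some monomial in the $z_{i,j}$ of degree at least $sd-\deg g$ is non-zero.
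\end{proof}

The next lemma applies to any finite set $B$, and is our source of elements of $W$.

\begin{lemma}\label{lem:tools}
Let $S$ be a set of digit positions. Call two entries of $B$ equivalent if they have the same digits in $S$.
\begin{enumerate}
\item[(a)] \emph{(Splitting.)} Let $B_1,\dots,B_r$ be the equivalence classes, and let $B_i'$ be obtained from $B_i$ by setting the digits in $S$ to zero. If $J=\bigsqcup J_i$ with $|J_i|=|B_i|$, then $\prod_iW_{B_i'}(J_i)\subseteq W_B(J)$.
\item[(b)] \emph{(Leading terms.)} Let $b\colon J\to B$ be a bijection which lists equivalent entries in increasing order. Let $e_j\subset b_j$ have no non-zero digit in $S$. Then $D^{b-e}\omega_B$ has leading monomial $\prod x_j^{e_j}$, and none of its exponents has a non-zero digit in $S$.
\item[(c)] \emph{(Initial segments.)} Let $B=B_1\sqcup B_2$, with every entry of $B_1$ smaller than every entry of $B_2$, and let $J=J_1\sqcup J_2$ with $|J_i|=|B_i|$. Then $W_{B_1}(J_1)\subseteq W_B(J)$. If $g$ and $h$ are derivatives of $\omega_{B_1}(J_1)$ and $\omega_{B_2}(J_2)$, then some derivative of $\omega_B(J)$ equals $gh$ plus terms of larger degree in the variables of $J_1$.
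\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\delta_j$ agrees in the positions $S$ with $b_j$, for some bijection $b$ and all $j$. Every bijection $b'$ occurring in~\eqref{eq:der} has the same number of ones as $b$ in each position, so $b'_j$ also agrees with $b_j$ in $S$. For (a), let $\delta_j$ be the common $S$-part of the entries of $B_i$ when $j\in J_i$. The derivative is $\prod\omega_{B_i'}(J_i)$, and we may differentiate further. For (b), note that $b$ itself occurs, and is lexicographically largest among the bijections $b'$ just described.

For (c), let the $\delta_j$ with $j\in J_2$ list $B_2$, and put $\delta_j=0$ on $J_1$. As $b'_j\geq\delta_j$, we must have $b'_j=\delta_j$ on $J_2$, and the derivative is $\omega_{B_1}(J_1)$. The last assertion follows by differentiating the Laplace expansion of $\omega_B(J)$ along $J_1$.
\end{proof}

In particular $1\in W_B(J)$. Hence $G(k,m,s)$ is non-increasing in $s$, as was shown in~\cite{GGGL}.

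We need two obstructions. First, consider a term $\prod x_j^{e_j}$ in the expansion of a product of $s$ derivatives of $\omega$, with all $e_j<P$. It comes from $s$ bijections $b_i$ onto $B$, and $e_j=\sum_ie_{i,j}$ with $e_{i,j}\subset b_{i,j}$. For $M\mid P$ we get
\begin{equation}\label{eq:col}
P-1-e_j\geq M-1-[e_j]_M\geq M-1-\sum_i[b_{i,j}]_M .
\end{equation}
Summing over $j$, and using that $P$ may be arbitrarily large,
\begin{equation}\label{eq:avg}
G(k,m,s)\geq k(M-1)-sZ_M\qquad\text{for every power of two }M.
\end{equation}
The second obstruction is known for $k=1$ from~\cite{CGGGL}.

\begin{lemma}\label{lem:nu}
$G(k,m,s)\geq2^{\nu(n)}-1$.
\end{lemma}

\begin{proof}
In Borel's presentation, $H^*(X)$ is generated by the $x_j$ and the coefficients of a monic polynomial $q(T)$ of degree $m$, subject to $q(T)\prod(T+x_j)=T^n$. Let $M=2^{\nu(n)}$. Since $(T+t)^n\equiv T^n$ modulo $t^M$, the rule $x_{i,j}\mapsto x_{i,j}+t$ defines a ring map $H^*(X^s)\to H^*(X^s)[t]/(t^M)$. It fixes each $z_{i,j}$. If $Z$ is a non-zero monomial in these classes, the image of $Zx_{1,1}^{M-1}$ has $Z$ as the coefficient of $t^{M-1}$. So $Zx_{1,1}^{M-1}\neq0$, and $\deg Z\leq sd-M+1$.
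\end{proof}

The upper bounds for $\TC_s$ come from known methods. Part (a) below is the group action bound of Grant~\cite{Gr} and Daundkar~\cite{Dau}. The first case in the proof of (b) follows~\cite{CV} and~\cite[Proposition~2.3]{CCGHV}.

\begin{proposition}\label{prop:upper}
{\rm(a)} If $2\mid n$ then $\TC_s(X)\leq sd-1$. If $4\mid n$ then $\TC_s(X)\leq sd-3$.

{\rm(b)} If $m\geq2$ and $G(k,m,s)>0$, then $\TC_s(X)<sd$.
\end{proposition}

\begin{proof}
(a) Scalar multiplication on $\mathbb{C}^{n/2}$ or $\mathbb{H}^{n/4}$ gives a free action on $X$ of $\Gamma=S^1/{\pm1}$ or $\Gamma=S^3/{\pm1}$. Cover the manifold $X^s/\Gamma$ by $sd-\dim\Gamma+1$ open sets, each a disjoint union of contractible open sets. Over a contractible set, choose a section of $X^s\to X^s/\Gamma$ and lift it to the path space. Translating the lift by $\Gamma$ gives a motion planner on the whole preimage.

(b) Here $\pi=\pi_1(X)=(\mathbb{Z}/2)^k$. Let $Q$ be the quotient of $\pi^s$ by its diagonal, $\varphi\colon X^s\to BQ$ the induced map, and $D=sd$. Let $\mathfrak b\in H^1(Q;I)$ be the Berstein class, where $I$ is the augmentation ideal of $\mathbb{Z}[Q]$. By~\cite{EFMO}, in the form given in~\cite[Sections~1 and~2]{CCGHV}, $\TC_s(X)<D$ if and only if $\varphi^*\mathfrak b^D=0$. By Poincar\'e duality we must show that $\varphi^*\mathfrak b^D\cap[X^s]$ vanishes in the coinvariants $A=(I^{\otimes D}\otimes\mathbb{Z}^w)_{\pi^s}$, where $w$ is the orientation character of $X^s$.

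The mod 2 image of $\varphi^*$ is the subring generated by the $z_{i,j}$. So the hypothesis says that $\varphi_*[X^s]=0$ in $H_D(Q;\F)$. Suppose that $w$ is trivial on the diagonal. Then our class is $\mathfrak b^D\cap\varphi_*[X^s]$, with $\varphi_*[X^s]\in H_D(Q;\mathbb{Z}^w)$. This group is annihilated by 2, by the K\"unneth theorem if $w$ is trivial and because a central element acts as $-1$ otherwise. Hence it injects into $H_D(Q;\F)$, and the class vanishes. If $w$ is not trivial on the diagonal, a diagonal element acts as $-1$ on $I^{\otimes D}\otimes\mathbb{Z}^w$. Then $2A=0$, so our class equals its reduction mod 2, which is zero.
\end{proof}

\section{$\F$-zcl bounds for $\TC(F(1^k,m))$}\label{sec:two}

In this section $P$ is the least power of two with $P\geq n$. For any interval $B\subseteq[0,P-1]$ put
\[
\gamma(B)=\max_{M\mid P}\sum_{b\in B}\bigl(M-1-2[b]_M\bigr)\geq0 .
\]
For the interval attached to $F(1^k,m)$ we have $\gamma(B)=\gamma$, because $k(M-1)-2Z_M$ decreases for $M\geq n$.

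\begin{lemma}\label{lem:couple}
There are a permutation $\pi$ of $B$ and numbers $e(b)\subset\pi(b)$ with $b+e(b)\leq P-1$ and $\sum_{b\in B}(P-1-b-e(b))\leq\gamma(B)$.
\end{lemma}

\begin{proof}
Let $M$ be the least power of two with $\min B\geq P-M$. We show by induction on $|B|$ that the sum can be made equal to $\sum_b(M'-1-2[b]_{M'})$ for some $M'\mid M$. The residues of $B$ modulo $M$ form an interval $[u,v]$ with $u<M/2$.

If $u+v\leq M-1$, let $\pi$ reverse $B$ and put $e(b)=[\pi(b)]_M$. Each summand is $M-1-u-v$, and $M'=M$ works. Otherwise do the same on the subinterval with residues $[u,M-1-u]$. There all summands are zero. This subinterval also contributes zero to $\sum_b(M'-1-2[b]_{M'})$ for every $M'\mid M$. Now apply the inductive hypothesis to the rest of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The lower bound is~\eqref{eq:avg}. For the upper bounds we use Proposition~\ref{prop:red}. Call $P-1-e_j$ the \emph{deficit} of column $j$ in a monomial $\prod x_j^{e_j}\notin I_P$. We look for elements of $W^2$ whose leading monomial has small total deficit.

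Let $K$ be the least power of two with $K\geq k$. The entries of $B$ are distinct modulo $K$, so Lemma~\ref{lem:tools}(b) applies to any bijection when $S$ is the set of digits below $\log_2K$. Put the entries $b$ and $\pi(b)$ in the same column, and use the exponents $b-[b]_K$ and $e(b)-[e(b)]_K$. The total deficit is at most $\gamma+2Kk\leq\gamma+4k^2$.

Next let $L$ be the least power of two with $L\geq k^{2/3}$. Let $H$ be the interval of those $h$ with $[Lh,Lh+L-1]\subseteq B$, and let $B^\circ$ be the union of these blocks. Then $|B\setminus B^\circ|<2L$, and $q=|H|$ satisfies $q^2\leq L$. If $q=0$, the monomial 1 has total deficit less than $2LP$, which is enough. So assume $q\geq1$. For $M\mid P/L$ we have
\[
\sum_{b\in B^\circ}\bigl(ML-1-2[b]_{ML}\bigr)=L^2\sum_{h\in H}\bigl(M-1-2[h]_M\bigr).
\]
Hence $L^2\gamma(H)\leq\gamma+2LP$, where $\gamma(H)$ is formed with $P/L$ in place of $P$. Apply Lemma~\ref{lem:couple} to $H$, obtaining $\pi$ and $e$.

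Give the entry $Lh+i$ of $B^\circ$, where $0\leq i<L$, the \emph{time} $h+i$. List $B$ twice. In both lists put first the entries below $B^\circ$, then $B^\circ$ by increasing time, and then the entries above $B^\circ$. However ties are broken, entries congruent modulo $L$ appear in increasing order. There are $L-q+1$ times at which every $h\in H$ occurs exactly once. At these times, break ties so that the entry with $h$ in the first list shares its column with the entry with $\pi(h)$ in the second. In such a column use the exponents $Lh$ and $Le(h)$. In all other columns use zero.

By Lemma~\ref{lem:tools}(b), with $S$ the digits below $\log_2L$, the resulting monomial leads an element of $W^2$. Columns of the first kind have total deficit at most $kL+L^2\gamma(H)$. There are at most $2L+q^2\leq3L$ other columns. So
\[
G(k,m,2)\leq\gamma+kL+5LP\leq\gamma+22\,nk^{2/3}.
\]
Finally, if $m=0$ then $Z_M\geq n(M-1)/2$ for all $M$, so $\gamma=0$. This gives the estimate for $\TC(F_n)$.
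\end{proof}

\section{Complete flag manifolds}\label{sec:complete}

Fix $K=2^\lambda$. Let $c$ be the sum of the powers $2^a$ with $a<\lambda$ even, and let $c'=K-1-c$. For a set $J$ of $K$ columns, with least element $j_0$, put
\[
\Theta_J=\prod_{j\in J\setminus\{j_0\}}(x_{j_0}+x_j)^{K-1}.
\]
Modulo $I_K$ we have $x_j\Theta_J\equiv x_{j_0}\Theta_J$ for all $j\in J$, and $x_{j_0}^t\Theta_J\not\equiv0$ for $t<K$.

\begin{proposition}\label{prop:cube}
There are five derivatives $p_1,\dots,p_5$ of $\omega_{[0,K-1]}(J)$ with $p_1\cdots p_5\equiv\Theta_J$ modulo $I_K$.
\end{proposition}

We need the following form of the one-third trick.

\begin{lemma}\label{lem:third}
For $j\geq0$ and $a<\lambda$, at least one of $j$, $j+c$, $j+c'$ has digit $a$ equal to $1$.
\end{lemma}

\begin{proof}
The residues of $c$ and $c'$ modulo $2^{a+1}$ are, in some order, $p$ and $q=\lfloor p/2\rfloor$, with $p+q=2^{a+1}-1$. The points $0,q,p$ cut $\mathbb{Z}/2^{a+1}$ into arcs of lengths $q$, $\lceil p/2\rceil$ and $q+1$, all at most $2^a$. So every run of $2^a$ consecutive residues contains one of them.
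\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
We may assume that $\lambda\geq1$ and $J=[0,K-1]$. For $0\leq a<\lambda$ let
\[
S_a=[K-2^{a+1},K-2^a-1],\qquad r_a=\min S_a .
\]
The sets $S_a$ are disjoint, and $|S_a|=2^a$.

\smallskip\noindent\emph{The first three factors.} Consider the permutations
\[
b_1(j)=j,\qquad b_2(j)=[j+c]_K,\qquad b_3(j)=[j+c']_K .
\]
For $j\notin S_a$, let $i(j,a)$ be the least $i$ such that digit $a$ of $b_i(j)$ is 1. It exists by Lemma~\ref{lem:third}. Obtain $\delta_i(j)$ from $b_i(j)$ by erasing the digits $a$ for which $j\notin S_a$ and $i(j,a)=i$. Put $p_i=D^{\delta_i}\omega_{[0,K-1]}$ for $i=1,2,3$.

\smallskip\noindent\emph{The last two factors.} Let $Q_a=\{0,2,4,\dots,2^{a+1}-2\}$. Splitting $[0,K-1]$ by digit 0, as in Lemma~\ref{lem:tools}(a), gives two copies of $Q_{\lambda-1}$. For $a\geq1$, splitting $Q_a$ by digit $a$ gives two copies of $Q_{a-1}$. Hence $\prod_a\omega_{Q_a}(S_a)$ is a derivative of $\omega_{[0,K-1]}$. Splitting $Q_a$ by the digits $1,\dots,a-1$ gives copies of $\{0,2^a\}$. Each copy provides a factor $(x_j+x_{j'})^{2^a}$ for a pair of columns of our choice, or the factor 1 after a further derivative. A path is the union of two matchings, so we can choose $p_4$ and $p_5$ with
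\[
p_4p_5=\prod_{a<\lambda}\ \prod_{j,\,j+1\in S_a}(x_j+x_{j+1})^{2^a}.
\]

\smallskip\noindent\emph{A monomial that occurs once.} A term of $p_1\cdots p_5$ is given by three permutations $b_i'$ with $\delta_i(j)\subset b_i'(j)$, and a choice of an endpoint of each edge of each path $S_a$. Say that $j$ \emph{receives $a$ from $p_i$} if digit $a$ of $b_i'(j)-\delta_i(j)$ is 1. Say that $j$ \emph{receives $a$ from an edge} of $S_a$ if it is the chosen endpoint. Each such event contributes $2^a$ to the exponent of $x_j$. In every term, $a$ is received $K-2^a$ times from $p_1,p_2,p_3$, because $b_i'$ and $b_i$ have equally many ones in position $a$. It is received $2^a-1$ times from edges. The total is $K-1$, so the product has degree $(K-1)^2$.

We claim that exactly one term equals
\[
\mathfrak m=\prod_jx_j^{K-1}\Big/\prod_ax_{r_a}^{2^a}.
\]
In $\mathfrak m$, exactly $K-1$ exponents have digit $a$ equal to 1. By ascending induction on $a$ there can be no carries. Thus a term equals $\mathfrak m$ if and only if, for each $a$, every $j\neq r_a$ receives $a$ exactly once. In that case the $2^a-1$ edges of $S_a$ must serve $S_a\setminus\{r_a\}$, which they do in exactly one way. What remains is the condition
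\begin{equation}\label{eq:once}
\text{from $p_1,p_2,p_3$, column $j$ receives $a$ once if $j\notin S_a$, and never if $j\in S_a$.}
\end{equation}
The choice $b_i'=b_i$ satisfies~\eqref{eq:once}. We show that it is the only one.

Assume, by descending induction on $a$, that $b_i'(j)$ and $b_i(j)$ have the same digits above $a$, for all $i$ and $j$. Order the columns cyclically, starting at $r_a$. We prove along this order that digit $a$ agrees too. If $j\in S_a$, then by~\eqref{eq:once} both $b_i'(j)$ and $b_i(j)$ have the same digit $a$ as $\delta_i(j)$.

Let $j\notin S_a$ and $i=i(j,a)$. The columns whose $b_i$-value has the same digits above $a$ as $b_i(j)$ form a cyclic interval $E$ of length $2^{a+1}$, and $j$ lies in its second half. The first half of $E$ precedes $j$ in our order. Indeed, if $j$ is one of the $2^a$ columns following $S_a$, then $i=1$ and the first half is $S_a$. Otherwise at least $2^{a+1}$ columns precede $j$. Now $b_i'(E)=b_i(E)$, and exactly half of these entries have digit $a$ equal to 0. By induction, $b_i'$ assigns all of those to the first half of $E$. So digit $a$ of $b_i'(j)$ is 1, and $j$ receives $a$ from $p_i$. By~\eqref{eq:once} it does not receive $a$ from $p_{i'}$ for the other two indices $i'$. For those, digit $a$ of $b_{i'}'(j)$ is that of $\delta_{i'}(j)$, which is that of $b_{i'}(j)$. This proves the claim.

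\smallskip
It follows that $p_1\cdots p_5\notin I_K$. The Vandermonde determinant and its derivatives are polynomials in the $K-1$ variables $y_j=x_0+x_j$, and $y_j^K\in I_K$. The only monomial of degree $(K-1)^2$ in the $y_j$ with all exponents less than $K$ is $\Theta_J$. The proposition follows.
\end{proof}

Three more factors deal with any number of further columns.

\begin{proposition}\label{prop:extend}
Let $B=[\beta,\beta+k-1]$, where $k\geq K$, $\beta>0$ and $\nu=\nu(\beta)\leq\lambda$. Let $J=[1,K]$, $J'=[K+1,k]$ and $B_0=[\beta,\beta+k-K-1]$. There are a derivative $h_0$ of $\omega_{B_0}(J')$ and homogeneous $f_1,f_2\in W_B(J\cup J')$ such that $\Theta_Jh_0f_1f_2$ has degree $k(K-1)-2^\nu+1$ and does not lie in $I_K$.
\end{proposition}

\begin{proof}
Put $(c_0,c_1,c_2)=(0,c,c')$, and let $B_i=B_0+c_i$ be the translate of $B_0$. List each $B_i$ increasingly on the columns $J'$. By Lemma~\ref{lem:third}, in every column each digit $a<\lambda$ is 1 in at least one of the three entries. By Lemma~\ref{lem:tools}(b), with $S$ empty, there are derivatives $h_i$ of $\omega_{B_i}(J')$ such that $h_0h_1h_2$ has leading monomial $\prod_{j\in J'}x_j^{K-1}$.

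For $i=1,2$ choose $J_i\subseteq J$ with $|J_i|=c_i$, and let $A_i=[\beta,\beta+c_i-1]$. As $c_1+c_2=K-1$, we can write $K-2^\nu=(t_1+t_2)2^\nu$ with $0\leq t_i\leq c_i$. If all variables $x_j$ are set equal to $x$, then $\omega_{A_i}(x+u)$ becomes
\[
\prod_{j<j'}(u_j+u_{j'})\prod_{j}(x+u_j)^\beta,\qquad j,j'\in J_i .
\]
Its coefficient of $x^{t_i2^\nu}$ is non-zero, because $\binom\beta{2^\nu}$ is odd and $t_i\leq|J_i|$. So some derivative $g_i$ of $\omega_{A_i}(J_i)$ becomes $x^{t_i2^\nu}$ under this substitution. Consequently $\Theta_Jg_1g_2\equiv x_1^{K-2^\nu}\Theta_J\not\equiv0$ modulo $I_K$.

The set $A_i\cup B_i$ is an initial segment of $B$. By Lemma~\ref{lem:tools}(c) there is a homogeneous $f_i\in W_B(J\cup J')$ equal to $g_ih_i$ plus terms of larger degree in the variables of $J$. The part of $\Theta_Jh_0f_1f_2$ of lowest degree in those variables is $(\Theta_Jg_1g_2)(h_0h_1h_2)$. The two factors involve disjoint variables and neither lies in $I_K$, so their product does not. Its degree is $(K-1)^2+K-2^\nu+(k-K)(K-1)$, as required.
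\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We take $k=n$ and $m=0$. By Lemma~\ref{lem:nu}, Proposition~\ref{prop:upper}(a) and monotonicity in $s$, it suffices to prove $G(n,0,s)\leq2^{\nu(n)}-1$ for $s=7$, and for $s=5$ in the special cases.

If $n=K$ is a power of two, take $P=K$. Propositions~\ref{prop:red} and~\ref{prop:cube} give $G(n,0,5)\leq K-1$.

Otherwise write $n=K+r$ with $0<r<K$, and take $P=2K$. Then $\beta=K-r$, so $\nu(\beta)=\nu(n)$. In the notation of Proposition~\ref{prop:extend},
\[
B=B_0\sqcup[K,2K-1],\qquad B_0=[K-r,K-1].
\]
Let $p_1,\dots,p_5$ and $h_0,f_1,f_2$ be given by Propositions~\ref{prop:cube} and~\ref{prop:extend}.

Split $B_0$ by the digits below $\lambda-1$. We get $p=\max(0,r-K/2)$ copies of $\{0,K/2\}$, and $r-2p\geq1$ copies of $\{K/2\}$. Rename the variables of $J'$ as $y_1,\dots,y_r$, and put
\[
T=y_1(y_1+y_2)(y_2+y_3)\cdots(y_{2p}+y_{2p+1})\,y_{2p+2}\cdots y_r .
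\]
Separating the path into two matchings shows that $T^{K/2}\in W_{B_0}(J')^2$. Splitting $B$ by digit $\lambda$ gives $W_{[0,K-1]}(J)\,W_{B_0}(J')\subseteq W$. Therefore
\[
p_2p_3p_4p_5\,T^K\in W^4,\qquad\text{and}\qquad T^K\equiv\prod_{j\in J'}x_j^K\pmod{I_{2K}}.
\]
For a fifth factor, differentiate $\omega$ as for $p_1$ on the columns $J$, and as for $h_0$ on the columns $J'$. All $\delta_j$ are less than $K$. A term of~\eqref{eq:der} in which some $j\in J'$ has an entry $\geq K$ is divisible by $x_j^K$, so multiplication by $T^K$ sends it into $I_{2K}$. The other terms add up to $p_1h_0\prod_{j\in J}x_j^K$. The product of the five factors is thus congruent to $(x_1\cdots x_n)^K\Theta_Jh_0$ modulo $I_{2K}$. Multiplying by $f_1f_2$ gives a homogeneous element of $W^7$ outside $I_{2K}$, of degree $n(2K-1)-2^{\nu(n)}+1$. Proposition~\ref{prop:red} now gives the desired bound.

Let $n=K-1$ and $P=K$, so that $B=[1,K-1]$. Setting $x_0=0$ in $\omega_{[0,K-1]}(x+u)$ gives $\omega_B(x+u')$, where $u_j'=u_j+u_0$. Hence this substitution sends $W_{[0,K-1]}$ into $W$. It sends $\Theta_{[0,K-1]}$ to $(x_1\cdots x_n)^{K-1}$, so $G(n,0,5)=0$.

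Finally let $n=K+1$, and consider the bundle $F_{K-1}\to F_{K+1}\to F(1^2,K-1)$. Restriction to the fibre is onto in cohomology. In this situation $\zcl_s$ of the total space is at least the sum of its values on the base and the fibre (the argument of~\cite[Section~3]{GGGL}; see~\cite[Theorem~D]{BMS}). For $s=5$ the fibre has zero gap by the previous paragraph, and the base has zero gap by~\cite[Theorem~1.2]{GGGL} and its proof. So $G(n,0,5)=0$.
\end{proof}

\section{Higher topological complexity of semi complete flag manifolds}\label{sec:higher}

From now on $n$ is odd, and hence so is $\beta$. Let $K=2^\lambda$ satisfy $2K-1\leq k$. We say that a monomial is \emph{realized by $u$ factors at scale $K$} if it is the leading monomial of an element of $W^u$ which is a polynomial in $x_1^K,\dots,x_k^K$. A product of realized monomials is realized, and the numbers of factors add. The results of Section~\ref{sec:complete} allow us to ignore the digits below $\lambda$.

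\begin{proposition}\label{prop:absorb}
If $(x_1\cdots x_k)^{P-K}$ is realized by $u$ factors at scale $K$, then $G(k,m,u+8)=0$.
\end{proposition}

\begin{proof}
As $k\geq2K-1$, the interval $B$ contains a block $[hK,hK+K-1]$. Splitting by the digits $\geq\lambda$ gives $W_{[0,K-1]}(J)\subseteq W$, where $J=[1,K]$. Also $W_{B_0}(J')\subseteq W$ by Lemma~\ref{lem:tools}(c). By Propositions~\ref{prop:cube} and~\ref{prop:extend}, with $\nu=0$, there is $f\in W^8$ homogeneous of degree $k(K-1)$ and not in $I_K$. So $f$ contains $(x_1\cdots x_k)^{K-1}$, and for degree reasons this is its only monomial with all exponents $\equiv-1$ modulo $K$. If $g$ realizes $(x_1\cdots x_k)^{P-K}$, it follows that $\operatorname{top}(fg)=1$.
\end{proof}

\begin{lemma}\label{lem:unit}
For any set $T$ of columns, $\prod_{j\in T}x_j^K$ is realized by four factors at scale $K$.
\end{lemma}

\begin{proof}
Split $B$ by all digits other than $\lambda$. Each entry with digit $\lambda$ equal to 1 gives a copy of $\{0,K\}$ or of $\{K\}$. There are at least $k/4$ such entries, since $k\geq2K-1$ and $\beta$ is odd. One of them lies in $[\beta,\beta+K-1]$, again because $\beta$ is odd, and it gives a copy of $\{K\}$.

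Use one factor for each residue class of $j$ modulo 4. Assign to each $j\in T$ in that class a different copy, giving $j=1$ a copy of $\{K\}$. The copy contributes $(x_{j-1}+x_j)^K$ or $x_j^K$, with leading monomial $x_j^K$ in both cases. Let all remaining classes of entries contribute 1.
\end{proof}

The next elementary fact is of the kind used in~\cite[Section~2]{Da}.

\begin{lemma}\label{lem:sums}
Consider a multiset of powers of two, all at least $K$. Suppose that, for each power of two $M$ with $K<M\leq P$, its members smaller than $M$ have sum at least $M-K$. Then some submultiset has sum $P-K$.
\end{lemma}

\begin{proof}
If $K<P$, set aside one member equal to $K$. Combine the other members equal to $K$ in pairs, discarding at most one. The hypothesis now holds with $2K$ in place of $K$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound follows from~\eqref{eq:avg}. For the upper bound, put $r=\lceil\rho\rceil$, choose $K$ with $2K-1\leq k\leq4K-2$, and take $P\geq4K$.

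Choose $2r$ bijections $b_i$ from the columns onto $B$, subject to one requirement. If $B$ contains a multiple of $4K$, with $k_0$ entries below it, and if $2rk_0\geq k$, then every column must get one of these $k_0$ entries at least once.

The entries of $B$ are distinct modulo $4K$. By Lemma~\ref{lem:tools}(b), one factor realizes $\prod_jx_j^{e_{i,j}}$ for any multiples $e_{i,j}\subset b_{i,j}$ of $4K$. Use Lemma~\ref{lem:unit} a further $6r$ times. In each column independently we can then collect any submultiset of the following: $6r$ copies of $K$, and the binary summands $\geq4K$ of the $2r$ entries $b_{i,j}$. We check the hypothesis of Lemma~\ref{lem:sums}. It is clear for $M=2K$. For $M\geq4K$ we need
\begin{equation}\label{eq:need}
6rK+\sum_i\bigl([b_{i,j}]_M-[b_{i,j}]_{4K}\bigr)\geq M-K,
\end{equation}
and we know that $k(M-1)\leq rZ_M$.

Suppose that $B$ contains no multiple of $M$, and let $\beta_0=[\beta]_M$. Then $Z_M\leq k(\beta_0+2K)$, so $M-1\leq r(\beta_0+2K)$. Each summand in~\eqref{eq:need} is at least $\max(0,\beta_0-4K)$. Using only $r$ of them, the left side is at least $r(\beta_0+2K)$.

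Suppose that $B$ contains a multiple of $M$. It is the only multiple of $4K$ in $B$, and $Z_M\leq k_0(M-1)+2Kk$. If $2rk_0<k$, this gives $M-1\leq4rK$, and~\eqref{eq:need} holds. If $2rk_0\geq k$, one summand in~\eqref{eq:need} equals $M-4K$, and~\eqref{eq:need} holds again.

So $(x_1\cdots x_k)^{P-K}$ is realized by $26r$ factors at scale $K$, and Proposition~\ref{prop:absorb} applies.
\end{proof}

\begin{remark}\label{rem:rho}
For $k\geq2$ we have $\rho\leq4n/(k-1)$. Indeed, $Z_M\geq k(M-1)/4$ for $M\leq k$, and $Z_M\geq\binom k2$ for $M>k$. Moreover $k(M-1)/Z_M$ does not increase for $M\geq n$, so only $M<2n$ matters.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Put $N=2^e$ and $P=2N$. Then
\[
B=\{N-1\}\cup[N,N+k-2],
\]
and the residues of the entries modulo $N$ are $N-1,0,1,\dots,k-2$.

\smallskip\noindent\emph{The lower bound.} Let $s<k$, and consider any $s$ bijections onto $B$. There are $k-s$ columns which never get the entry $N-1$. On those columns, the residues given by one bijection have sum at most $(s-1)+s+\dots+(k-2)=(k-s)(k+s-3)/2$. Summing~\eqref{eq:col} over them, with $M=N$, gives
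\begin{equation}\label{eq:famlow}
G(k,m,s)\geq(k-s)\Bigl(N-1-\frac{s(k+s-3)}2\Bigr).
\end{equation}
This is positive for $2\leq s<\tau$.

\smallskip\noindent\emph{The upper bound.} Let $t=\tau+\lceil C_0(1+\tau/\sqrt k\,)\rceil$, where $C_0$ is a large absolute constant. We prove that $G(k,m,t+10)=0$. The implied constants below do not depend on $C_0$.

Splitting $B$ by the digits below $e$ shows that $x_1^N$ and $(x_2\cdots x_k)^N$ lie in $W$. Splitting by digit $e$ shows that each $x_i^{N-1}$ lies in $W$. Hence $G(k,m,k+2)=0$, and we may assume $t<k$. Then $t$ and $k$ are both large, and $\tau(k+\tau)/2\geq N-1$.

Put $\Lambda=\min(t/12,\sqrt k\,)$, and let $K$ be the power of two with $(k-1)/\Lambda\leq K<2(k-1)/\Lambda$. Then $2K-1\leq k$. By Proposition~\ref{prop:absorb} and the previous paragraph, it suffices to realize $(x_1\cdots x_k)^{N-K}$ by $t$ factors at scale $K$. Set
\[
\kappa=k-t,\qquad L=\Bigl\lfloor\frac{k-1}K\Bigr\rfloor,\qquad Q=\max\Bigl(2,\Bigl\lceil\frac{\kappa}{K-1}\Bigr\rceil\Bigr).
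\]
Since $k=O(K^2)$, we have $L=k/K+O(1)$ and $Q=\kappa/K+O(1)$. Also $\Lambda/2-1\leq L\leq t/12$, so $L$ is large and $Q\leq2L$.

Split $B$ by digit $e$ together with the digits below $\lambda$. This gives one copy of $\{N-K\}$, and $K$ \emph{chains} numbered $0,\dots,K-1$. Each chain has $\{0,K,\dots,(L-1)K\}$ as an initial segment. We call $\ell$ the \emph{rank} of its entry $\ell K$.

We now build the $i$-th factor, for $1\leq i\leq t$. Assign $\{N-K\}$ to column $i$. For each column $j>t$ write
\[
(j-t-1)+\Bigl\lfloor\frac{(i-1)Q}t\Bigr\rfloor=Qp+q_{i,j},\qquad0\leq q_{i,j}<Q,
\]
and put $\ell_{i,j}=L-Q+q_{i,j}$. Here $p<K$, because $\kappa\leq Q(K-1)$. If $\ell_{i,j}\geq0$, assign to $j$ the entry of rank $\ell_{i,j}$ in chain $p$. In each chain the assigned ranks are consecutive and increase with $j$.

We complete the assigned ranks to an initial segment in each chain, using columns from $[1,t]\setminus\{i\}$ in increasing order. There are enough of these. If $Q\leq L$, all $\kappa$ columns $j>t$ have been assigned, so at most $KL-\kappa\leq t-1$ places need filling. If $Q>L$, only chain 0 can have such places, and it has fewer than $L$. By the three parts of Lemma~\ref{lem:tools}, one factor therefore realizes
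\[
x_i^{N-K}\prod_{j>t}x_j^{K\varepsilon_{i,j}}\qquad\text{for any }\varepsilon_{i,j}\subset\max(\ell_{i,j},0).
\]

It remains to arrange $\sum_i\varepsilon_{i,j}=N/K-1$ for each $j>t$. Fix $j$. The numbers $q_{i,j}$ are the integer parts of $t$ equally spaced points of $\mathbb{R}/Q\mathbb{Z}$, represented in $[0,Q)$. So their sum is at least $Q(t-1)/2-t$. Using $tK=O(k+t\sqrt k\,)$, we get
\begin{align*}
K\sum_i\ell_{i,j}&\geq Kt\Bigl(L-\frac Q2-1\Bigr)-\frac{KQ}2=\frac{t(k+t)}2-O(k+t\sqrt k\,)\\
&\geq N-1+\frac{(t-\tau)k}2-O(k+t\sqrt k\,).
\end{align*}
This is at least $N-1$ if $C_0$ is large enough, since $t-\tau\geq C_0(1+\tau/\sqrt k\,)$ and $k>C_0$.

Each value in $[0,Q-1]$ is taken by $q_{i,j}$ at least $\lfloor t/Q\rfloor\geq t/(2Q)$ times. The non-negative values of $\ell_{i,j}$ form an interval of length $\min(Q,L)\geq\max(2,Q/2)$, so at least $Q/6$ of them are odd. Hence $\ell_{i,j}$ is positive and odd for at least $t/12\geq L$ indices $i$. Break each such rank into the parts $1$ and $\ell_{i,j}-1$, and keep the other positive ranks whole. We obtain a multiset of numbers less than $L$ which contains at least $L$ ones. Every integer between 0 and its total is the sum of a submultiset. In particular this holds for $N/K-1$, which gives the required $\varepsilon_{i,j}$.
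\end{proof}

\begin{remark}\label{rem:notau}
The error term in Theorem~\ref{thm:family} cannot be omitted. Let $e\geq4$ be even and $k=2(N-1)/3$, so that $\tau=3$. Suppose that $\operatorname{top}(D^{\delta_1}\omega\,D^{\delta_2}\omega\,D^{\delta_3}\omega)\neq0$, and take a term equal to $(x_1\cdots x_k)^{2N-1}$. The right side of~\eqref{eq:famlow} is zero for $s=3$, so all the inequalities leading to it are equalities. In each of the $k-3$ columns used there, $(\delta_{1,j},\delta_{2,j},\delta_{3,j})$ must then be a permutation of $(0,N,N)$. As $k-3>3$, two columns have the same triple. Interchanging them is a fixed-point-free involution on the terms equal to $(x_1\cdots x_k)^{2N-1}$, a contradiction. Hence $\sigma>\tau$. For example, $\TC_3(F(1^{10},7))$ is not maximal.
\end{remark}

\end{document}
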